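# Scalar decay in single realisations of the three-dimensional sine flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variance of a passive scalar stirred by the randomised three-dimensional sine flow decays at a rate $\gamma$ in a single realisation and at a rate $\bar\gamma$ on ensemble average. Theory predicts $\bar\gamma$ for small diffusivity $\kappa$, and simulations have been taken to show that the two rates can be identified. We prove that they differ in the limit $\kappa\to0$: $\bar\gamma$ tends to a positive limit, and $\gamma$ almost surely exceeds this limit by an amount independent of $\kappa$. This holds for all shear amplitudes, domain sizes and initial conditions, whether diffusion acts continuously or between the steps of the map. In the second case, which is the one simulated, we also prove that $\gamma\le(a^2+b^2+c^2)/4+6\kappa$, where $a,b,c$ are the shear amplitudes. It follows that the decaying field has the Batchelor scale $\kappa^{1/2}$.

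## I. Introduction

A scalar stirred by a smooth random flow in a bounded domain settles into an exponentially decaying "strange eigenmode" [1]. Theories of its decay rate [2–4] distinguish local control, by the stretching statistics of the flow, from global control, by large-scale transport. These theories are formal, and they concern averaged variances.

Ngan and Vanneste [5] tested them on a three-dimensional version of the random sine flow. They identified the ensemble rate $\bar\gamma$ with the single-realisation rate $\gamma$ and concluded from simulations that the theory predicts $\gamma$ as $\kappa\to0$. The two rates are known to differ in random unidirectional shears, where both vanish with $\kappa$ [6], and a similar difference has been computed for large deviations of dispersion [7]. We know of no result separating them at vanishing diffusivity in a chaotic flow.

Rigorous work has mostly shown that decay is not too slow. Exponential mixing and enhanced dissipation are established for stochastic Navier–Stokes flows [8] and for two-dimensional sine flows [9–11]. Bounding $\gamma$ from above is harder, and for some maps alternating with diffusion the rate is infinite [12]. For two-dimensional stochastic Navier–Stokes flows, the known bound is $O(\kappa^{-q})$ for any $q>3$ [13]. Bounds uniform in $\kappa$, as required by the Batchelor-scale conjecture, were recently obtained by Chemnitz and Chemnitz [14] and Stacy [15]. Their proofs use Itô calculus and require flows that are white in time, which excludes the sine flow.

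In this paper we separate $\gamma$ from $\bar\gamma$ for the flow of [5], uniformly for small $\kappa$, and we obtain a uniform upper bound on $\gamma$ for the model simulated there. The results are stated in Sec. II. Section III analyses the Markov chain that governs the mean spectrum. The separation is proved in Sec. IV and the upper bound in Sec. V. Section VI discusses the consequences.

## II. Decay rates

The domain is a periodic cube of side $2\pi P$, with $P$ a positive integer. One step of the flow consists of three successive shears,

$$
x'=x+a\sin(y+\phi_n),\qquad y'=y+b\sin(z+\psi_n),\qquad z'=z+c\sin(x'+\varphi_n),
\tag{1}
$$

where $a,b,c>0$ and all the phases are independent and uniform. Let $\mathcal T_n$ be the unitary operator that transports the concentration by (1). We include diffusion in two ways.

- In the *pulsed model*, simulated in [5], $C_{n+1}=e^{\kappa\nabla^2}\mathcal T_nC_n$.
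- In the *continuous model*, $C_n$ is the solution at $t=n$ of $\partial_tC+\boldsymbol v\cdot\nabla C=\kappa\nabla^2C$. Here $\boldsymbol v=(3a\sin(y+\phi_n),0,0)$ for $n\le t<n+1/3$, and similarly for the other two shears.

The initial field $C_0$ is deterministic, square integrable, non-zero and of zero mean. With $\|C\|^2$ the spatial mean of $|C|^2$, define

$$
\gamma=-\lim_{n\to\infty}\frac1n\log\|C_n\|^2,\qquad
\bar\gamma=-\lim_{n\to\infty}\frac1n\log\mathsf E\|C_n\|^2 .
$$

The first limit exists almost surely in $[0,\infty]$, by Ruelle's multiplicative ergodic theorem for products of independent, identically distributed compact contractions [16]. Our statements about $\bar\gamma$ hold for both the upper and the lower limit.

**Theorem.**

*(i) In both models, $\bar\gamma$ tends to the same finite limit $\bar\gamma_0$ as $\kappa\to0$. Moreover $\bar\gamma_0\ge\beta_P\min(a,b,c,1)^2$, where $\beta_P>0$ depends only on $P$.*

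*(ii) There are $\delta,\kappa_0>0$, depending only on $a,b,c,P$, such that in both models and for each $0<\kappa\le\kappa_0$,*

$$
\gamma\ge\bar\gamma_0+\delta\quad\text{almost surely.}
\tag{2}
$$

*(iii) In the pulsed model, for each $\kappa>0$,*

$$
\gamma\le\Gamma:=\tfrac14(a^2+b^2+c^2)+6\kappa\quad\text{almost surely.}
\tag{3}
$$

In the locally controlled regime, the prediction of [4] is $\bar\gamma_0=g(0)$, where $g$ is the rate function of the finite-time Lyapunov exponents. By (2), whenever this prediction holds for the ensemble, it fails for almost every realisation. The same applies to the eigenvalue that gives $\bar\gamma_0$ in the globally controlled regime.

Below, constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $a,b,c,P$. They do not depend on wavevectors, on $\kappa$, or on the parameters $\rho$ and $N$ of Sec. IV.

## III. The sine map in Fourier space

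### A. Formulation

Let $u_k=e^{ik\cdot\boldsymbol x}$ for $k\in(\mathbb Z/P)^3$, and let $e_1,e_2,e_3$ be the unit vectors. The first shear maps $u_k$ to

$$
\sum_m J_m(-ak_1)\,e^{im\phi}\,u_{k+me_2}.
$$

It changes $k_2$ by an integer, and we say that $k_1$ *drives* $k_2$. In the second shear $k_2$ drives $k_3$, and in the third $k_3$ drives $k_1$.

The *classes* $\mathcal K=(\xi+\mathbb Z^3)\setminus\{0\}$ therefore do not interact, in either model. There are finitely many classes, and each decay rate is the smallest of the rates of the classes present in $C_0$. It suffices to prove the theorem for a complex field in one class $\mathcal K$, which we now fix.

Write $\mathcal T^{(n)}$ for $n$ steps without diffusion and $\mathcal M^{(n)}$ for $n$ steps of either model. Translating the flow by $w$ adds $(w_2,w_3,w_1)$ to every triple of phases. We call a function of the phases *homogeneous* if it is invariant under these shifts. A shift preserves the law of the phases and multiplies $\widehat{\mathcal M^{(n)}u_k}(k')$ by $e^{i(k'-k)\cdot w}$. Averaging over $w$ gives, for bounded homogeneous $\omega\ge0$,

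$$
\mathsf E\Big[\omega\,\big|\widehat{\mathcal M^{(n)}f}(k')\big|^2\Big]
=\sum_k|\hat f(k)|^2\,\mathsf E\Big[\omega\,\big|\widehat{\mathcal M^{(n)}u_k}(k')\big|^2\Big].
\tag{4}
$$

The same identity holds for $\mathcal T^{(n)}$. In particular, $\mathsf E|\widehat{\mathcal T^{(n)}u_k}(k')|^2=Q^n(k,k')$, where

$$
Q(k,k')=J^2_{k_2'-k_2}(ak_1)\,J^2_{k_3'-k_3}(bk_2')\,J^2_{k_1'-k_1}(ck_3').
\tag{5}
$$

This is the Fourier form of the covariance evolution used in [4]. We have $Q=Q_1Q_2Q_3$, with one symmetric stochastic matrix for each shear. On each lattice line in the driven direction, $Q_i$ is a convolution with symbol

$$
\sum_mJ_m^2(x)\,e^{im\theta}=J_0\big(2x\sin(\theta/2)\big),
\tag{6}
$$

where $x$ is the amplitude times the driving component.

Set $d(k,k')=\max(|k|/|k'|,|k'|/|k|)$. Smooth diffeomorphisms act boundedly on Sobolev spaces of positive and negative order, and $|k|\ge1/P$ on $\mathcal K$. Hence, for fixed $n$ and $t\ge0$,

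$$
\sup_k\sum_{k'}\big|\widehat{\mathcal T^{(n)}u_k}(k')\big|^2\,d(k,k')^t<\infty,
\tag{7}
$$

uniformly over phases and bounded amplitudes.

### B. Return probabilities

**Lemma 1.** *All entries of $Q^6$ on $\mathcal K$ are positive. The number $\rho_0=\limsup_nQ^n(k,k')^{1/n}$ is independent of $k,k'\in\mathcal K$, and*

$$
0<\rho_0\le e^{-\beta_P\alpha^2},\qquad \alpha=\min(a,b,c,1).
$$

*Proof.* By Siegel's theorem, for $x\ne0$ there is at most one integer $m\ge0$ with $J_m(x)=0$ [17, §15.28]. A shear with non-zero driver can thus give the driven component all but at most two of its admissible values.

From any $k$, two steps therefore reach a vector with no zero component. A third step reaches all but $O(L^2)$ of the points of $\mathcal K\cap[-L,L]^3$. The same is true from $k'$ for $Q^{\mathsf T}=Q_3Q_2Q_1$. For large $L$ the two sets meet, so $Q^6(k,k')>0$. Concatenating paths shows that $\rho_0$ is positive and independent of $k,k'$.

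For the upper bound we estimate the $\ell^2$ norm of $Q$, in the spirit of the expander estimates of [18]. Let $\Sigma_i$ be the set of $k$ whose $i$th component is largest in modulus. A line in the direction $e_2$ contains at most $(2+P)|k_1|$ points of $\Sigma_1$.

On each such line with $k_1\neq0$, split a sequence $f$ into its Fourier components with $|\theta|\le\theta_0$ and with $\theta_0<|\theta|\le\pi$, where

$$
\theta_0=\frac{\pi}{4(2+P)|k_1|}.
$$

The first part is bounded pointwise by $(\theta_0/\pi)^{1/2}$ times the norm of $f$ on the line. For the second part, the argument of $J_0$ in (6) has modulus at least $a/(4+2P)$, so $1-J_0^2\ge\alpha^2/B_P^2$ with $B_P$ depending only on $P$. Summing over lines gives

$$
\|1_{\Sigma_1}f\|\le\tfrac12\|f\|+\frac{B_P}{\alpha}\big(\|f\|^2-\|Q_1f\|^2\big)^{1/2}.
$$

Since $J_0\ge-1/2$, we also have $\|f-Q_1f\|^2\le3(\|f\|^2-\|Q_1f\|^2)$. Both inequalities have analogues for $Q_2$ and $Q_3$.

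Now let $\|f\|=1$ and $\mathcal E=1-\|Qf\|^2$. Applying these inequalities in turn to $f$, $Q_3f$ and $Q_2Q_3f$ gives

$$
\|1_{\Sigma_i}f\|\le\tfrac12+\big(B_P/\alpha+2\sqrt3\big)\mathcal E^{1/2},\qquad i=1,2,3.
$$

The $\Sigma_i$ cover $\mathcal K$, so one of the left-hand sides is at least $3^{-1/2}>1/2$. Hence $\mathcal E\ge2\beta_P\alpha^2$ for some $\beta_P>0$, and $\rho_0\le\|Q\|\le e^{-\beta_P\alpha^2}$. ∎

We will show that $\bar\gamma_0=-\log\rho_0$.

### C. Large wavenumbers

The next lemma says that a few steps spread the mean spectrum over all wavevectors of comparable length.

**Lemma 2.**

*(a) For each $L$ there is an integer $M$ such that*

$$
\sum_{n=0}^MQ^n(k,k')\ge\frac1{M|k|^3}\qquad\text{whenever } d(k,k')\le L.
$$

*(b) For each $\epsilon>0$ there are $L$ and non-negative matrices $G,R$ with $Q^3=G+R$ and*

$$
G(k,k')\le L|k|^{-3}\,1_{\{d(k,k')\le L\}},\qquad\sup_k\sum_{k'}R(k,k')\le\epsilon .
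$$

*Proof.* Let $X_n$ be the Markov chain with matrix $Q$ started at $k$. We use two asymptotic facts.

First, let $\lambda\to\infty$ with $k/\lambda\to v$. By (6), the jump in the first shear, divided by $\lambda$, has characteristic function tending to $J_0(av_1t)$. By induction, over any fixed number of shears, the chain divided by $\lambda$ converges in law to the linear chain

$$
v_2\mapsto v_2+av_1\cos\vartheta,\qquad
v_3\mapsto v_3+bv_2\cos\vartheta',\qquad
v_1\mapsto v_1+cv_3\cos\vartheta'',
\tag{8}
$$

with independent uniform angles.

Second, Debye's formula [17, §8.41] gives, as $x\to\infty$ and uniformly for $m/x$ in compact subsets of $(-1,1)$,

$$
J_m^2(x)=\frac{2\cos^2\Theta(m)+o(1)}{\pi\sqrt{x^2-m^2}},\qquad
\Theta(m)=\sqrt{x^2-m^2}-m\arccos\frac mx-\frac\pi4 .
\tag{9}
$$

For $|m|\le x/2$ we have $\Theta''\asymp1/x$. Van der Corput's second-derivative test [19, Theorem 2.2] then gives $\sum_{|m|\le x/2}e^{il\Theta(m)}=O(x^{1/2})$ for each integer $l\ne0$, so the phases $\Theta(m)$ equidistribute. Consequently, for each $\eta>0$ there is $\eta'>0$ such that, for large $x$,

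$$
J_m^2(x)\ge\eta'/x\quad\text{for all but at most }\eta x\text{ of the integers }|m|\le x/2.
\tag{10}
$$

(a) Let $\mathcal B$ be a small open cube centred at $(1,1,1)$. Choose it so that, for $i,j\in\mathcal K\cap\lambda\mathcal B$, each Bessel function in $Q(i,j)$ has argument $x\asymp\lambda$ and order at most $x/2$ in modulus.

Fix $j,j'\in\mathcal K\cap\lambda\mathcal B$. In each of the six factors of $Q(j,i)Q(i,j')$, the order depends on one component of $i$, and the argument does not depend on that component. By (10) with $\eta$ small, all six factors are $\gtrsim1/\lambda$ for at least half of the $i\in\mathcal K\cap\lambda\mathcal B$. Thus, for large $\lambda$,

$$
Q^2(j,j')\gtrsim\lambda^{-3}.
\tag{11}
$$

Suppose that (a) fails, and choose a violating pair $(k,k')$ for each $M$. Since $Q^6>0$, we have $\lambda:=|k|\to\infty$. Along a subsequence, $k/\lambda\to v\ne0$ and $k'/\lambda\to v'\ne0$.

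The support of one step of (8) contains all small elementary shear matrices of the three types. Products of these fill $SL(3,\mathbb R)$, since commutators give the other three types. So the linear chain reaches $\mathcal B$ from $v$ with positive probability, in $n_1$ steps say. Likewise, the linear chain associated with $Q^{\mathsf T}$ reaches $\mathcal B$ from $v'$ in $n_2$ steps. Convergence in law and (11) give

$$
\liminf\ \lambda^3Q^{n_1+2+n_2}(k,k')>0,
$$

which is a contradiction.

(b) We claim that the laws of $|k|^3Q(X_2,X_3)$ form a tight family as $k$ varies. It suffices to check sequences with $|k|\to\infty$ and $k/|k|\to v$.

After two steps of (8), all components are almost surely non-zero, and they remain so. In the third step, therefore, the Bessel arguments divided by $|k|$ converge in law to almost surely non-zero limits. The ratios of order to argument converge to cosines of uniform angles, which lie in $(-1,1)$ almost surely. The claim follows from (9).

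The laws of $d(k,X_3)$ are tight by (7). Define

$$
G(k,k')=\mathsf P\big\{X_3=k',\ d(k,X_3)\le L,\ |k|^3Q(X_2,X_3)\le L\big\}.
$$

Summing over the value of $X_2$ gives the bound on $G$. Tightness gives the bound on $R=Q^3-G$ for large $L$. ∎

## IV. Single realisations versus the ensemble

We construct a weighted variance whose mean decays at nearly the rate $-\log\rho_0$. We then exhibit phases for which it decays at most algebraically, whatever the wavevector. This forces fluctuations that survive as $\kappa\to0$. For a weight $h>0$ on $\mathcal K$, write $\|f\|_h^2=\sum_kh(k)|\hat f(k)|^2$.

### A. A weighted variance

**Lemma 3.** *There are constants $B$ and $s$ such that, for every $\rho\in(\rho_0,1)$, some weight $h>0$ satisfies*

$$
Qh\le\rho h,\qquad h(k')\le B\,d(k,k')^s\,h(k).
\tag{12}
$$

It matters below that $B$ and $s$ do not depend on $\rho$.

*Proof.* Fix a shortest vector $k_0\in\mathcal K$ and set

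$$
h(k)=\sum_{n\ge0}\rho^{-n}Q^n(k,k_0).
$$

By Lemma 1 this is finite and positive. It satisfies $Qh\le\rho h\le h$.

Divide $\mathcal K$ into the shells $\{|k|<4\}$ and $\{2^i\le|k|<2^{i+1}\}$, $i\ge2$. Let $\bar h(k)$ be the average of $h$ over the shell containing $k$, which has $\asymp|k|^3$ points. Lemma 2(a) with $L=8P$, together with $Q^nh\le h$, gives $h(k)\gtrsim\bar h(k')$ whenever $k,k'$ lie in equal or adjacent shells. Averaging over $k$ and passing from shell to shell, we obtain, for some $s$ independent of $\rho$,

$$
\bar h(k')\lesssim d(k,k')^s\,\bar h(k),\qquad\bar h(k)\lesssim h(k)\lesssim|k|^3\bar h(k).
\tag{13}
$$

The last inequality just bounds one term by the sum over its shell. It remains to remove the factor $|k|^3$.

Take $G$ and $R$ from Lemma 2(b). By (7) and the Cauchy–Schwarz inequality,

$$
\sum_{k'}R(k,k')\,d(k,k')^{s+3}\lesssim\epsilon^{1/2}.
$$

By (13), we can thus fix $\epsilon$, independently of $\rho$, so that $\rho_0^{-3}Rw\le w/2$ for both $w=\bar h$ and $w=|k|^3\bar h$. With this choice, $Gh\lesssim\bar h$. Now write

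$$
h=\sum_{n=0}^2\rho^{-n}Q^n(\cdot,k_0)+\rho^{-3}Gh+\rho^{-3}Rh .
$$

The first term is $\lesssim d(k,k_0)^{-s}$ by (7). This in turn is $\lesssim\bar h(k)$, by (13) and $h(k_0)\ge1$. Hence $h\le B'\bar h+\rho_0^{-3}Rh$, with $B'$ independent of $\rho$. Iterating $l$ times gives

$$
h\le2B'\bar h+O\big(2^{-l}|k|^3\bar h\big).
$$

Letting $l\to\infty$ shows that $h\asymp\bar h$, and (12) follows from (13). ∎

### B. Unstretched regions

**Lemma 4.** *For each $N$ there is an event $A_N$, determined by the phases of $N$ steps, which has positive probability and a homogeneous indicator, and on which*

$$
\|\mathcal T^{(N)}u_k\|_h^2\gtrsim N^{-3-s}\,h(k)
\tag{14}
$$

*for all $k\in\mathcal K$ and all weights satisfying (12).*

*Proof.* Fix a probability density $\chi$ on $\mathbb R^3$ whose Fourier transform is supported in the unit ball and for which $m_1=\int|\boldsymbol y|\chi\,d\boldsymbol y$ is finite. Put $\epsilon_0=1/(4m_1)$.

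We have $\mathcal T^{(N)}u_k=e^{ik\cdot\Psi}$, where the inverse flow map $\Psi$ is a composition of $3N$ sine shears. Let $r=\eta/N$, with $\eta\le1$ a small constant. Define $A_N$ as the event that $\|D\Psi-I\|<\epsilon_0$ on some closed ball of radius $r$. This set of phases is open and invariant under translations of the flow.

To see that it is non-empty, choose the phases successively so that the orbit of the origin meets each shear at an extremum of the sine. At distance $\varrho$ from this orbit, the Jacobian of a shear differs from $I$ by at most $a_*\varrho$, where $a_*=\max(a,b,c)$. If $e^{6a_*\eta}\le2$, induction shows that points starting within $r$ of the origin stay within $2r$ of its orbit, and that at these points

$$
\|D\Psi-I\|\le(1+2a_*r)^{3N}-1\le e^{6a_*\eta}-1 .
$$

This is less than $\epsilon_0$ for a suitable $\eta$ independent of $N$. So $\mathsf P(A_N)>0$.

On $A_N$, let $f(\boldsymbol x)=e^{ik\cdot(\Psi(\boldsymbol x)-\boldsymbol x)}$. For $\boldsymbol x$ in the concentric ball of radius $r/2$ and any $\boldsymbol y$,

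$$
|f(\boldsymbol x-\boldsymbol y)-f(\boldsymbol x)|\le(\epsilon_0|k|+4/r)\,|\boldsymbol y| .
$$

For $|\boldsymbol y|\le r/2$ this follows from the bound on $D\Psi$, and otherwise from $|f|=1$.

Convolve $f$ with $\nu^3\chi(\nu\,\cdot)$, where $\nu=|k|/2+8m_1/r$. The result has modulus at least $1/2$ on the smaller ball, so Parseval's identity gives

$$
\sum_{|k'-k|\le\nu}\big|\widehat{\mathcal T^{(N)}u_k}(k')\big|^2\gtrsim r^3 .
$$

Only $k'\in\mathcal K$ contribute. Since $|k|,|k'|\ge1/P$, the condition $|k'-k|\le\nu$ implies $d(k,k')\lesssim N$. Then $h(k')\gtrsim N^{-s}h(k)$ by (12), which gives (14). ∎

### C. Small diffusivity

To restore diffusion we use the regularised weight $H(k)=\inf_{j\in\mathcal K}h(j)\,d(k,j)^s$, defined for all $k\in\mathbb R^3\setminus\{0\}$. It satisfies

$$
h/B\le H\le h\ \text{ on }\mathcal K,\qquad H(k')\le d(k,k')^sH(k).
\tag{15}
$$

**Lemma 5.** *For fixed $n$ and $H$, there is a function $\epsilon(\kappa)$, tending to zero with $\kappa$, such that for all phases and all $k\in\mathcal K$,*

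$$
\|\mathcal M^{(n)}u_k\|_H^2\le\|\mathcal T^{(n)}u_k\|_H^2+\epsilon(\kappa)H(k).
$$

*Proof.* Regard $\mathcal T^{(n)}$ as a function of the complex amplitudes $\zeta=(ae^{i\phi_0},be^{i\psi_0},ce^{i\varphi_0},\dots)\in\mathbb C^{3n}$. Let $W$ be a Brownian motion with variance $2\kappa t$ in each component.

In the pulsed model, each diffusion step averages over translations by an increment of $W$. In the continuous model, the Feynman–Kac formula expresses the first shear with diffusion as an average of translations composed with pure shears of complex amplitude

$$
ae^{i\phi}\cdot3\int_0^{1/3}e^{iW_2(t)}\,dt ,
$$

and similarly for the other shears. Moving a translation past a shear only changes its phase. In both models, therefore,

$$
\mathcal M^{(n)}=\mathsf E_W\big[\tau\,\mathcal T^{(n)}(\sigma\zeta)\big].
\tag{16}
$$

Here $\tau$ is a translation, the product $\sigma\zeta$ is componentwise, and $|\sigma_i|\le1$. Both $\tau$ and $\sigma$ depend only on $W$. As $\kappa\to0$, the translation vector tends to zero and $\sigma_i\to1$ in probability.

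Translations preserve $\|\cdot\|_H$. By convexity, it therefore suffices to show that the functions

$$
\Lambda_k(\zeta)=\|\mathcal T^{(n)}(\zeta)u_k\|_H^2/H(k)
$$

are uniformly bounded and equicontinuous on bounded sets. By (7) and (15) they are uniformly bounded, and each is continuous. We need only show that $\Lambda_k(\zeta)-\Lambda_k(\zeta')\to0$ along sequences with $|k|\to\infty$, $k/|k|\to v$ and $\zeta,\zeta'\to\zeta^0$.

Now $\Lambda_k(\zeta)$ is the mean of $H(|k|w)/H(k)$ when $w=k'/|k|$ is given probability $|\widehat{e^{ik\cdot\Psi}}(k')|^2$, with $\Psi$ the inverse flow map for $\zeta$. The characteristic function of this law is the spatial mean of

$$
\exp\big\{ik\cdot[\Psi(\boldsymbol x+t/|k|)-\Psi(\boldsymbol x)]\big\}.
$$

For both $\zeta$ and $\zeta'$, it tends to the spatial mean of $\exp(iv\cdot D\Psi^0t)$, where $\Psi^0$ corresponds to $\zeta^0$. The two laws thus have the same weak limit. The functions $H(|k|w)/H(k)$ are uniformly bounded and uniformly Lipschitz on compact subsets of $\{w\ne0\}$ by (15), and uniformly integrable by (7). Hence the difference of the two means tends to zero. ∎

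By (15), $H$ lies between constant multiples of $|k|^{-s}$ and $|k|^s$. For fixed $\kappa>0$, parabolic smoothing makes one step of either model bounded from $\|\cdot\|$ to $\|\cdot\|_H$ and from $\|\cdot\|_H$ to $\|\cdot\|$, uniformly in the phases. Decay rates can therefore be measured in either norm.

### D. Proof of (i) and (ii)

*Part (i).* By (4), (12), (15) and Lemma 5,

$$
\mathsf E\|\mathcal M^{(n)}f\|_H^2\le\big(B\rho^n+\epsilon(\kappa)\big)\|f\|_H^2 .
$$

Iterating gives $\liminf_{\kappa\to0}\bar\gamma\ge-\log\rho-n^{-1}\log B$. Letting $n\to\infty$ and $\rho\downarrow\rho_0$, we find $\liminf_{\kappa\to0}\bar\gamma\ge-\log\rho_0$.

Conversely, choose $k$ with $\hat C_0(k)\ne0$, and put $q_\kappa=\mathsf E|\widehat{\mathcal M^{(n)}u_k}(k)|^2$. By (4),

$$
\mathsf E\|C_{ln}\|^2\ge|\hat C_0(k)|^2\,q_\kappa^{\,l},\qquad l=1,2,\dots,
$$

and by (16), $q_\kappa\to Q^n(k,k)$ as $\kappa\to0$. Since the variance is non-increasing, $\limsup_{\kappa\to0}\bar\gamma\le-n^{-1}\log Q^n(k,k)$ for every $n$. Thus $\bar\gamma\to\bar\gamma_0=-\log\rho_0$, and Lemma 1 completes (i).

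*Part (ii).* We combine a fractional moment with a change of measure, a method developed for disordered pinning models and directed polymers [20, 21].

Let $\rho_1=(1+\rho_0)/2<1$. Fix $N$ so large that the lower bound in (14) is at least $4\rho_1^Nh(k)$. Put $p=\mathsf P(A_N)$ and $\omega=1-\frac12 1_{A_N}$. For $\rho\in(\rho_0,\rho_1]$, equations (4), (12) and (14) give

$$
\mathsf E\,\omega^{-1}=1+p,\qquad
\mathsf E\big[\omega\|\mathcal T^{(N)}f\|_h^2\big]\le\rho^N(1-2p)\,\|f\|_h^2 .
\tag{17}
$$

None of $N$, $p$ and $B$ depends on $\rho$. We may therefore choose $j$ with $B(1-p)^j\le1/8$, set $n=jN$, and only then fix $\rho\in(\rho_0,\rho_1]$ with $\rho^n\le2\rho_0^n$.

Let $\Omega$ be the product of the factors $\omega$ for $j$ successive blocks of $N$ steps. It is homogeneous. Iterating (17), and using (15) and $(1+p)(1-2p)\le1-p$, we obtain

$$
\mathsf E\,\Omega^{-1}\cdot\mathsf E\big[\Omega\|\mathcal T^{(n)}u_k\|_H^2\big]
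\le B\rho^n(1-p)^jH(k)\le\tfrac14\rho_0^nH(k).
$$

By Lemma 5, for $\kappa\le\kappa_0$ the same bound holds for $\mathcal M^{(n)}$, with $\frac12$ in place of $\frac14$. The Cauchy–Schwarz inequality and (4) now yield

$$
\big(\mathsf E\|\mathcal M^{(n)}f\|_H\big)^2
\le\mathsf E\,\Omega^{-1}\cdot\mathsf E\big[\Omega\|\mathcal M^{(n)}f\|_H^2\big]
\le\tfrac12\rho_0^n\,\|f\|_H^2 .
$$

By independence,

$$
\mathsf E\|C_{1+ln}\|_H\le(\rho_0^n/2)^{l/2}\,\mathsf E\|C_1\|_H .
$$

Markov's inequality and the Borel–Cantelli lemma give (2) with $\delta=n^{-1}\log2$. ∎

## V. Upper bound and Batchelor scale

### A. Eight Fourier modes

Write $\mathcal K=(\xi+\mathbb Z^3)\setminus\{0\}$ with $\xi\in(-1,0]^3$, and define

$$
S=\xi+\{0,1\}^3\subset[-1,1]^3,\qquad U(f)=\sum_{k\in S}|\hat f(k)|^2 .
$$

The idea of following the logarithm of the variance in a few modes is due to [14]. Sets such as $S$ appear in [15], together with an Itô counterpart of inequality (18) below. The new step is to read this inequality as subharmonicity in the complex amplitude, which allows shears of finite duration and any strength. Subharmonicity was used to bound Lyapunov exponents by Herman [22], and Jensen's formula in a random phase was used for a dynamo by Rowan [23].

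**Lemma 6.** *If $f'$ is the image of $f\in L^2$ under one of the shears in (1), with amplitude $a$ and uniform phase, then*

$$
\mathsf E\log U(f')\ge\log U(f)-a^2/4 .
$$

*Proof.* Consider the first shear, and let $\zeta=ae^{i\phi}$ range over $\mathbb C$. The coefficient $F_k(\zeta)=\widehat{f'}(k)$ is the spatial mean of

$$
f\,e^{-ik\cdot\boldsymbol x}\exp\big[-\mu(\zeta e^{iy}-\bar\zeta e^{-iy})\big],\qquad\mu=k_1/2 .
$$

With $\partial=\partial/\partial\zeta$, this gives

$$
\partial F_k=-\mu F_{k-e_2},\qquad\bar\partial F_k=\mu F_{k+e_2}.
$$

The set $S$ consists of four pairs $\{k,k+e_2\}$. For each pair write $F_j$ for $F_{k+je_2}$. Direct differentiation of $U=U(f')$, in which the terms coupling the two members of a pair cancel, gives

$$
\partial U=\sum_{\rm pairs}\mu\,\big(F_1\bar F_2-F_{-1}\bar F_0\big),\qquad
\bar\partial\partial U=V-\sum_{\rm pairs}\mu^2\big(|F_0|^2+|F_1|^2\big),
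$$

where $V=\sum_{\rm pairs}\mu^2(|F_{-1}|^2+|F_2|^2)$.

The Cauchy–Schwarz inequality gives $|\partial U|^2\le UV$. Since $|\mu|\le1/2$, for every $\epsilon>0$ we have

$$
\bar\partial\partial\log(U+\epsilon)
\ge\frac{V-U/4}{U+\epsilon}-\frac{UV}{(U+\epsilon)^2}\ge-\frac14 .
\tag{18}
$$

Thus $\log(U+\epsilon)+|\zeta|^2/4$ is subharmonic. Its mean over the circle $|\zeta|=a$ is at least its value at $\zeta=0$, where $f'=f$. Letting $\epsilon\downarrow0$ proves the claim. The other shears follow by permuting the coordinates. ∎

### B. Proof of (iii)

Normalise $\|C_0\|=1$, put $U_n=U(C_n)$, and let $\mathcal F_m$ be the $\sigma$-algebra generated by the first $m$ steps. A diffusion step multiplies $U$ by at least $e^{-6\kappa}$. Lemma 6 therefore gives

$$
\mathsf E[\log U_n\mid\mathcal F_m]\ge\log U_m-(n-m)\Gamma .
\tag{19}
$$

The mean spectrum evolves by the matrix $Q(k,k')e^{-2\kappa|k'|^2}$, so Lemma 1 shows that $\mathsf EU_m>0$ for $m\ge6$. Also, $\hat C_m(k)$ is the inner product of $C_0$ with a function obtained from $u_k$ by sine shears and Gaussian convolutions. That function is entire in position and in the phases. Hence $U_m$ is real analytic in the phases and not identically zero, and so $U_m>0$ almost surely.

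Since $U_n\le\|C_n\|^2\le1$, equation (19) and the conditional Fatou lemma give $\mathsf E[\gamma\mid\mathcal F_m]\le\Gamma$ for every $m\ge6$. In particular $\gamma$ is integrable. Letting $m\to\infty$, martingale convergence gives $\gamma\le\Gamma$ almost surely. ∎

### C. Scale of the concentration field

Let $L_0$ bound the norm of the Jacobian of the inverse of (1), so that $\|\nabla\mathcal T_nf\|\le L_0\|\nabla f\|$. In the pulsed model, apply Jensen's inequality to $e^{2\kappa|k|^2}$ under the normalised spectrum of $C_{n+1}$, and to $e^{-2\kappa|k|^2}$ under that of $\mathcal T_nC_n$. For $n\ge1$ this gives

$$
2\kappa\frac{\|\nabla C_{n+1}\|^2}{\|C_{n+1}\|^2}
\le\log\frac{\|C_n\|^2}{\|C_{n+1}\|^2}
\le2\kappa L_0^2\frac{\|\nabla C_n\|^2}{\|C_n\|^2}.
$$

Summing over $n$ and using the theorem, we find that for $\kappa\le\kappa_0$, almost surely, every limit point of the time average of $\|\nabla C_n\|^2/\|C_n\|^2$ lies in

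$$
\left[\frac{\bar\gamma_0+\delta}{2L_0^2\,\kappa},\ \frac{\Gamma}{2\kappa}\right].
$$

The filament width is therefore of order $\kappa^{1/2}$. This is the Batchelor-scale conjecture, in the sense of [13, 14], for the pulsed sine map.

## VI. Discussion

For the model simulated in [5] we have shown that

$$
0<\bar\gamma_0<\bar\gamma_0+\delta\le\gamma\le\tfrac14(a^2+b^2+c^2)+6\kappa
$$

almost surely, for all small $\kappa$. Single realisations do decay at a rate of order one, as the simulations suggested, but this rate does not approach the ensemble rate. For $a=b=c\le1$ and fixed $P$, the outer bounds are both of order $a^2$ as $\kappa\to0$.

The proofs apply equally to the inverse map, for which $Q$ is replaced by $Q^{\mathsf T}$ and $\bar\gamma_0$ is unchanged. They also apply to the two-dimensional sine map, with $|k|^2$ in place of $|k|^3$ and four modes in place of eight. In that case $\Gamma=(a^2+b^2)/4+4\kappa$.

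For $a=b=c=\pi$, the bound (3) is about $7.4$, compared with the value $1.22$ reported in [5] for $P=1$ and $\kappa=10^{-4}$. For $P=2$, the initial condition $\sin(x/P)\sin(y/P)\sin(z/P)$ used there lies in the class with $S=\{\pm1/2\}^3$. Then $|\mu|=1/4$ in Lemma 6, and the bound improves to $\Gamma/4\approx1.85$.

The decomposition into classes also explains why this initial condition missed the homogenised decay rate in [5]. For every $P\ge2$, odd or even, its classes contain none of the gravest modes, so these modes are never excited however long the simulation.

The separation (2) is compatible with the numerical data. The value of $\delta$ supplied by the proof is very small, and the predicted $1/\log^2\kappa$ correction to $\bar\gamma$ is still about $0.14$ at $\kappa=10^{-5}$. Small scatter among a few runs does not test the equality of the two rates, because the ensemble mean is dominated at long times by exponentially rare realisations. Since $\delta$ depends on $P$, (2) is also compatible with homogenisation as $P\to\infty$.

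Three questions remain open. We have not proved that $\gamma$ converges as $\kappa\to0$, nor found the true size of the gap. We have characterised $\bar\gamma_0$ by the return probabilities of (5), without deciding for which parameters it equals $g(0)$. Finally, the upper bound is proved only for pulsed diffusion, because diffusion during a shear destroys the exact relations for $\partial F_k$ and $\bar\partial F_k$ used in Lemma 6.
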